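\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hlst}{\mathrm{HL}^{\ast}}
\newcommand{\hlts}{\mathrm{HL}^{\mathrm{ts}}}
\newcommand{\hl}{\mathrm{HL}}
\newcommand{\lb}{{\bar\lambda}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\rx}{\mathsf x}
\newcommand{\ry}{\mathsf y}
\newcommand{\rs}{\mathsf s}

\title{The Value of Steiner Hubs on Every $\ell_1$ Power}
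\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-hop distance labeling may take its hubs from the space itself, or it may use
arbitrary Steiner hubs. Wang recently found the largest saving that Steiner hubs allow on
$\ell_1$ products of betweenness-free metrics. We determine both optimal sizes on the
$\ell_1$ powers of every finite metric, at every stretch, up to a factor polynomial in the
dimension. Each is given by a family of convex programs on a single factor. Wang's
semidefinite invariant is one member of the family. It is always multiplicative, but it can
fall short of the true rate by a polynomial factor. We use the formula to remove the
betweenness hypothesis from Wang's dichotomy: Steiner hubs do not change the rate of any
product of metrics on at most three points, and among all metrics on $q\ge4$ points the
positively weighted stars are exactly those with the largest saving. On the hypercube the
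formula gives the optimal exponent of two-hop $t$-spanners for every $t$, with or without
Steiner vertices. It is $1+(0.149\ldots+o(1))/t$ for large $t$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Auxiliary points make some representations of a metric much smaller and leave others
unchanged. For two-hop distance labelings the comparison goes back to Cohen, Halperin,
Kaplan, and Zwick~\cite{CHKZ02}. Every point stores numbers indexed by hubs, and a query
returns the least sum over the hubs common to its two points. A \emph{proper} hub is a
point of the space, and the stored numbers are distances to it. A \emph{Steiner} hub may
store any real numbers that never underestimate a distance.

Sharp bounds are known mainly on products. Goldberg, Razenshteyn, and Savchenko showed that
proper hubs label the $d$-dimensional cube with $(5/2+o(1))^d$ entries and no
fewer~\cite{GRS13}. Krauthgamer and Petruschka proved that two-hop $t$-spanners of the cube
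need $(2^d)^{1+\Omega(1/t)}$ edges even with Steiner vertices~\cite{KP26}.
Wang~\cite{Wan26} then attached to each finite metric $X$ a semidefinite invariant
$\Lambda(X)$, a lower bound on the exponential rate of Steiner labelings of the $\ell_1$
powers of $X$, and proved it tight on positively weighted stars and their products. The
result is a dichotomy for betweenness-free factors, those in which no point lies between
two others. Steiner hubs gain nothing up to three letters, and from four letters on they
gain the most on stars.

That work leaves the rate of a general base undetermined. Even for the grid $[3]^d$, on
$n=3^d$ points, its bounds are $n^{1.3159\ldots}$ and $n^{1.6680\ldots+o(1)}$. It does not
decide whether $\Lambda$ is always the rate, or whether a base with betweenness can gain
more than a star, and it treats exact distances only.

\emph{What are Steiner hubs worth on the powers of an arbitrary metric?} We give an exact
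formula, valid at every stretch, and use it to settle these questions.

\subsection{Our Results}\label{sec:results}

Let $\hlst_t(X)$ and $\hl_t(X)$ be the least numbers of entries in a labeling of stretch
$t$ with Steiner hubs and with proper hubs. We omit the subscript when $t=1$.
Section~\ref{sec:invariant} defines two families of convex programs on $X$, with values
$\Lambda_{\lambda,\theta}(X)$ and $\Pi_{\lambda,\theta}(X)$. The parameter
$\lambda\in(0,1)$ selects an $\ell_p$ operator norm, and $\theta\ge0$ is a Lagrange
multiplier for the stretch. At stretch one, $\theta$ can be eliminated, and we write
$\Lambda_\lambda$ and $\Pi_\lambda$.

\begin{theorem}[the rate; Theorem~\ref{thm:rate}]\label{thm:intro-rate}
For every finite metric space $X$ there is a constant $C$ such that, for all $t\ge1$ and
$d\ge1$,
\[
  \rho^\ast_t(X)^d\ \le\ \hlst_t(X^{\oplus d})\ \le\ (d+1)^C\rho^\ast_t(X)^d,
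  \qquad\text{where}\quad
  \rho^\ast_t(X)=\sup_{\lambda,\theta}\Lambda_{\lambda,\theta}(X).
\]
The same bounds hold for $\hl_t$ with $\rho_t(X)=\sup_{\lambda,\theta}\Pi_{\lambda,\theta}(X)$.
\end{theorem}

So Steiner hubs save a factor $(\rho_t(X)/\rho_t^\ast(X))^d$, up to a factor
polylogarithmic in the number of points. Theorem~\ref{thm:rate} also covers products of
different factors. Wang's invariant is the member $\Lambda_{1/2}$ of the family, and the
other members are needed.

\begin{theorem}[the spectral invariant; Theorem~\ref{thm:mult} and
Proposition~\ref{prop:gap}]\label{thm:intro-gap}
$\Lambda(X\oplus Y)=\Lambda(X)\Lambda(Y)$ for all finite metric spaces. For infinitely many
$q$ there is a betweenness-free metric on $q$ points with $\Lambda(X)\le4q$ and
$\rho^\ast(X)\ge q^{7/6}/5$.
\end{theorem}

Next we extend the dichotomy of \cite[Thm.~1.2]{Wan26} to all metrics. As there, $L_q$ and
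$\mu_q$ denote the Steiner and proper rates of a positively weighted star on $q$ points;
see \eqref{eq:constants}. They are equal for $q\le3$, and $L_q<\mu_q$ for $q\ge4$.

\begin{theorem}[the dichotomy; Theorem~\ref{thm:dichotomy}]\label{thm:intro-dichotomy}
Fix $q\ge2$. Every $\ell_1$ product $D$ of $d$ arbitrary metrics on $q$ points satisfies
\[
  \hl(D)\ \le\ (d+1)^{O_q(1)}\,(\mu_q/L_q)^d\,\hlst(D).
\]
For $q\le3$ the two sizes therefore agree up to a factor polynomial in $d$. For $q\ge4$, a
base $X$ has $\rho(X)/\rho^\ast(X)=\mu_q/L_q$ if and only if it is a positively weighted
star.
\end{theorem}

On two points the programs can be solved at every stretch.

\begin{theorem}[the cube; Theorem~\ref{thm:cube}]\label{thm:intro-cube}
For $t\ge1$ put
\begin{equation}\label{eq:ct}
  c_t\ =\ 2\sup_{0<r<1/2}\Bigl(1-r+\frac{r}{(4r(1-r))^{1/t}}\Bigr).
\end{equation}
Then $c_t^{\,d}\le\hlst_t(Q_d)\le\hl_t(Q_d)\le(d+1)^{O(1)}c_t^{\,d}$. The sparsest two-hop
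$t$-spanner of $Q_d$ has $(c_t+o(1))^d$ edges, whether or not Steiner vertices are allowed.
\end{theorem}

Here $c_1=5/2$ and $c_2\approx2.135$, and $\log_2c_t\ge1+0.149/t$ for every $t$.
Table~\ref{tab:results} compares the results with the earlier bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
quantity & previously & this paper\\
\midrule
Steiner rate of a base $X$ & $\ge\Lambda(X)$ \cite{Wan26} & $=\sup_\lambda\Lambda_\lambda(X)$\\
$\max\rho/\rho^\ast$ on $q$ points & $\mu_q/L_q$ if betweenness-free \cite{Wan26} &
  $\mu_q/L_q$ over all metrics\\
$\hlst([3]^d)$ & $n^{1.3159\ldots}$ to $n^{1.6680\ldots+o(1)}$ \cite{Wan26} &
  $n^{1.3159\ldots+o(1)}$\\
Steiner two-hop $t$-spanners of $Q_d$ & $\ge n^{1+\Omega(1/t)}$ \cite{KP26} &
  $n^{\log_2c_t+o(1)}$\\
\bottomrule
\end{tabular}
\caption{Earlier and new bounds. The number of points of the product is $n$.}
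\label{tab:results}
\end{table}

\subsection{Overview}\label{sec:overview}

The lower bound starts from Wang's packing argument. One puts weights on the pairs and
uses a matrix norm to bound the weight that a single hub can collect. We change the
argument in two ways. First, a hub with supports $A$ and $B$ is charged
$|A|^\lambda|B|^{1-\lambda}$ instead of $\sqrt{|A||B|}$, which replaces the spectral norm by
an $\ell_p$ norm. Second, we record by how much the hub overestimates each distance, its
\emph{slack}, instead of recording only where it is exact. The slack of any hub of a
product is exactly a sum of slacks of factor hubs, each depending on one coordinate of the
other factor (Lemma~\ref{lem:split}). Exponentials of the slack therefore factor as matrix
products, and the bound multiplies with no loss at any stretch.

For the upper bound we group the pairs by type and serve each type with random product
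hubs. The construction must keep both supports small and must respect the stretch. The
multipliers for these requirements are $\lambda$, $1-\lambda$, and $\theta$. By the minimax
theorem, the construction can fail only if one of our lower bounds says that it must.

The dichotomy then reduces to an inequality on one factor,
$\Pi_\lambda\le(\mu_q/L_q)\Lambda_{1/2}$. Betweenness reduces our estimates of both sides
from their values on a star. We bound the two reductions pair by pair and find that the
proper side drops by the larger fraction.

Section~\ref{sec:prelim} sets notation. Section~\ref{sec:invariant} proves
Theorems~\ref{thm:intro-rate} and~\ref{thm:intro-gap}, Section~\ref{sec:dichotomy} proves
Theorem~\ref{thm:intro-dichotomy}, and Section~\ref{sec:grids} treats grids and the cube.

\subsection{Related Work}\label{sec:related}

The closest work is \cite{Wan26}. From it we take the formulation of the model, the use of
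kernels with diagonal mass, and the idea of fibering a product hub over one coordinate of
the row and the other coordinate of the column. Lemma~\ref{lem:split} is a quantitative
form of the argument in \cite[Thm.~3.4]{Wan26}. The lower bound of \cite{KP26} extends one
of Har-Peled, Indyk, and Sidiropoulos~\cite{HIS13} for spanners without Steiner vertices.
Both give the exponent only up to a constant factor in its $1/t$ term.

Our upper bound uses methods from the study of depth-two circuits for Kronecker powers.
Alman and Li~\cite{AL25} introduced the cost $|A|^\lambda|B|^{1-\lambda}$ and proved that a
supremum over $\lambda$ governs their rebalancing constructions. Ye~\cite[\S9]{Ye26}
characterizes the optimal rectangle covers of the Kronecker powers of any Boolean matrix,
using codebooks of product rectangles and a weighted rank-one program with its dual.
Lemma~\ref{lem:duality} and the construction in Theorem~\ref{thm:rate} are analogues of
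these, and we claim no novelty for the method. Covering one orbit at a time appears earlier
in \cite{GRS13,CILS17}. The circuit results do not give our lower bound. A maximal rectangle
of a Kronecker power is a product, whereas a hub of an $\ell_1$ power need not be a product
and serves a set of pairs that need not be a rectangle.

\section{Preliminaries}\label{sec:prelim}

This section defines the model and describes a hub by its slack matrix.

\paragraph{Notation.}
Metric spaces $X=(V,\delta)$ are finite and have at least two points. Distances in
$X_1\oplus X_2$ add over the coordinates, and $Q_d$ is the $d$-th power of two points at
distance one. We write $J$ for the all-ones matrix, $\circ$ for the entrywise product,
$\langle M,N\rangle=\sum M_{xy}N_{xy}$, $|a|=\sum_xa(x)$ for a nonnegative vector $a$, and
$\lb=1-\lambda$.

\subsection{The Model}

\begin{definition}
A \emph{hub} consists of supports $A,B\subseteq V$ and potentials $\alpha\colon A\to\R$ and
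$\beta\colon B\to\R$ with $\alpha(x)+\beta(y)\ge\delta(x,y)$ on $A\times B$. It is
\emph{proper} if both potentials are the distance to one point $z\in V$. It \emph{serves}
$(x,y)\in A\times B$ at stretch $t$ if $\alpha(x)+\beta(y)\le t\,\delta(x,y)$. A
\emph{labeling} is a family of hubs that together serve all ordered pairs of distinct
points, and its size is the sum of $|A|+|B|$ over the family. The least size is
$\hlst_t(X)$, and the least size with proper hubs is $\hl_t(X)$.
\end{definition}

At $t=1$ this is \cite[Def.~2.1]{Wan26}. That paper also studies a third size $\hlts$, with
hubs in the tight span, which satisfies $\hlst\le\hlts\le\hl$.

\subsection{Slack Matrices and Masks}

The potentials of a hub extend to all of $V$, by assigning large values outside the
supports. Its \emph{slack matrix} is then $s(x,y)=\alpha(x)+\beta(y)-\delta(x,y)\ge0$. Let
$\cS(X)$ be the set of all slack matrices, and let $\cP(X)$ be the set of the proper ones,
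\[
  s_z(x,y)=\delta(x,z)+\delta(z,y)-\delta(x,y),\qquad z\in V.
\]
The set $\cS(X)$ is the intersection of an affine space with the nonnegative orthant. It
therefore has finitely many vertices, and each of its elements dominates a convex
combination of them. Let $\cE(X)$ consist of these vertices together with $\cP(X)$.

A \emph{mask} is the zero set of a slack matrix, and $P_z$ is the mask of $s_z$. It contains
the \emph{cross} at $z$, that is, row $z$ and column $z$. If $s(z,z)=0$, then
$\alpha(x)+\beta(y)=\alpha(x)+\beta(z)+\alpha(z)+\beta(y)\ge\delta(x,z)+\delta(z,y)$, so
$s\ge s_z$. Hence
\begin{equation}\label{eq:collapse}
  \text{every mask either avoids the diagonal or lies in some }P_z .
\end{equation}

\subsection{Norms and Constants}

For a nonnegative matrix $M$ and $\lambda\in(0,1)$, put
\[
  \|M\|_\lambda=\max\Bigl\{\sum_{x,y}M_{xy}\,a(x)^\lambda b(y)^{\lb}\ :\
  a,b\ge0,\ |a|=|b|=1\Bigr\}.
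\]
This is the operator norm of $M$ on $\ell_p$ with $p=1/\lb$. It is submultiplicative and
monotone in the entries, and a block-diagonal matrix has the norm of its largest block.
The definition gives
\begin{equation}\label{eq:box}
  \sum_{x\in A,\,y\in B}M_{xy}\ \le\ \|M\|_\lambda\,|A|^\lambda|B|^{\lb}.
\end{equation}
By H\"older's inequality, $\|M\|_\lambda\le u^\lambda v^{\lb}$ when the row sums are at most
$u$ and the column sums are at most $v$. The norm $\|\cdot\|_{1/2}$ is the spectral norm,
and by Perron--Frobenius it equals $1$ on a symmetric nonnegative matrix that fixes a
positive vector.

A \emph{positively weighted star} is a metric with $\delta(x,y)=\ell_x+\ell_y$ for
$x\ne y$, where all $\ell_x>0$. Its constants are $L_2=5/2$ and
\begin{equation}\label{eq:constants}
  L_q=\frac{q(2q-3)}{q-1}\quad(q\ge3),\qquad
  \mu_q=\begin{cases}q(q+3)/4,&q\le5,\\ q\sqrt{q-1},&q\ge5.\end{cases}
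\end{equation}

\section{The Single-Letter Formula}\label{sec:invariant}

We define the programs, show that they are multiplicative lower bounds, and then turn their
duals into labelings. The stretch $t\ge1$ is fixed throughout.

\subsection{Kernels and Covers}

Let $\lambda\in(0,1)$ and $\theta\in[0,\infty)$. The \emph{filter} of a slack matrix $s$ is
\[
  F_s(x,y)=\exp\bigl(\theta\,[(t-1)\delta(x,y)-s(x,y)]\bigr).
\]
It is at least $1$ on every pair that the hub serves. When $t=1$ we also allow
$\theta=\infty$, and then $F_s$ is the indicator of the mask of $s$.

\begin{definition}\label{def:lambda}
A \emph{kernel} is a nonnegative matrix indexed by $V\times V$, not necessarily symmetric.
Put
\[
  \Lambda_{\lambda,\theta}(X)=\max\bigl\{\langle J,K\rangle:\ K\text{ a kernel},\
  \|K\circ F_s\|_\lambda\le1\text{ for all }s\in\cS(X)\bigr\}.
\]
Define $\Pi_{\lambda,\theta}(X)$ in the same way with $\cP(X)$ in place of $\cS(X)$. At
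$t=1$, write $\Lambda_\lambda$ and $\Pi_\lambda$ for the values at $\theta=\infty$.
\end{definition}

Since $F_{s_x}(x,y)\ge1$, feasible kernels have entries at most $1$, and the maxima exist.
It is enough to impose the constraints for $s\in\cE(X)$. Indeed, for finite $\theta$ the
function $s\mapsto\|K\circ F_s\|_\lambda$ is convex and nonincreasing, and for
$\theta=\infty$ every mask lies in the mask of a vertex. At $t=1$ the filters decrease with
$\theta$, so both programs are largest at $\theta=\infty$.

Wang's $\Lambda(X)$ is the program $\Lambda_{1/2}(X)$ restricted to symmetric kernels
\cite[Prop.~2.5 and Def.~3.7]{Wan26}. The two values are equal, because $\cS(X)$ is closed
under transposition and so $(K+K^\top)/2$ is feasible whenever $K$ is.

A \emph{cover} is a finite family of slack matrices $s$, each with nonnegative vectors
$a_s,b_s$, such that
\begin{equation}\label{eq:cover}
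  \sum_sF_s(x,y)\,a_s(x)^\lambda\,b_s(y)^{\lb}\ \ge\ 1\qquad\text{for all }x,y\in V.
\end{equation}
Its \emph{cost} is $\sum_s(\lambda|a_s|+\lb|b_s|)$. It is \emph{proper} if every $s$ lies in
$\cP(X)$.

\begin{lemma}\label{lem:duality}
The least cost of a cover is $\Lambda_{\lambda,\theta}(X)$, and the least cost of a proper
cover is $\Pi_{\lambda,\theta}(X)$. The minima are attained by covers indexed by $\cE(X)$ and
$\cP(X)$, respectively, in which $|a_s|=|b_s|$ for every $s$.
\end{lemma}

\begin{proof}
Let $K$ be feasible. Multiplying \eqref{eq:cover} by $K_{xy}$ and summing gives
$\langle J,K\rangle\le\sum_s|a_s|^\lambda|b_s|^{\lb}$, which is at most the cost.

For the converse, let $\cD$ be $\cE(X)$ or $\cP(X)$, and let $v$ be the value of the
corresponding program. Let $\mathcal C$ be the convex hull of the matrices
$\bigl(F_s(x,y)a(x)^\lambda b(y)^{\lb}\bigr)_{x,y}$ with $s\in\cD$ and $|a|=|b|=1$. It is
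compact. By homogeneity,
$\min_{\langle J,K\rangle=1}\max_{M\in\mathcal C}\langle K,M\rangle=1/v$, the minimum being
over kernels. The minimax theorem gives an $M\in\mathcal C$ with all entries at least
$1/v$. Write $M$ as a convex combination with weights $p_k$ and data $(s_k,a_k,b_k)$, and
put $a_s=v\sum_{k:s_k=s}p_ka_k$ and $b_s=v\sum_{k:s_k=s}p_kb_k$. H\"older's inequality gives
\eqref{eq:cover}, and the cost is $v$.
\end{proof}

\begin{remark}\label{rem:tight}
Let $\lambda=\frac12$, and suppose that a cover has $a_s=b_s$ positive and equality
throughout \eqref{eq:cover}. Let $K$ be a symmetric kernel such that each $K\circ F_s$ in
the cover is symmetric and fixes the vector $\sqrt{a_s}$. Then each of these matrices has
norm $1$, and the first step of the proof above shows that $\langle J,K\rangle$ equals the
cost.
\end{remark}

\begin{lemma}\label{lem:packing}
$\hlst_t(X)\ge\Lambda_{\lambda,\theta}(X)$ and $\hl_t(X)\ge\Pi_{\lambda,\theta}(X)$.
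\end{lemma}

\begin{proof}
Take a feasible kernel $K$ and a labeling, proper in the second case. Put $n=|V|$,
$S_A=\sum_h|A_h|$ and $S_B=\sum_h|B_h|$. Every point occurs on both sides of some hub or
hubs, so $S_A,S_B\ge n$. By \eqref{eq:box} applied to $K\circ F_s$, the pairs served by a hub
$h$ have total weight at most $|A_h|^\lambda|B_h|^{\lb}\le\lambda|A_h|+\lb|B_h|$. The
diagonal has weight at most $n\le\lb S_A+\lambda S_B$. Adding these bounds gives
$\langle J,K\rangle\le S_A+S_B$.
\end{proof}

\subsection{Splitting a Hub}

The following identity holds on all pairs, including those on which the hub is far from
exact. That is why it applies at every stretch.

\begin{lemma}\label{lem:split}
For every $s\in\cS(X_1\oplus X_2)$ there are $s_1^u\in\cS(X_1)$, one for each $u\in V_2$,
and $s_2^y\in\cS(X_2)$, one for each $y\in V_1$, such that
\[
  s\bigl((x,u),(y,v)\bigr)=s_1^u(x,y)+s_2^y(u,v)
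  \qquad\text{for all }x,y\in V_1,\ u,v\in V_2 .
\]
If $s$ is proper, they can all be taken proper.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be potentials for $s$. Put
$m(u,y)=\min_{x}\bigl(\alpha(x,u)-\delta_1(x,y)\bigr)$ and
\[
  s_1^u(x,y)=\alpha(x,u)-m(u,y)-\delta_1(x,y),\qquad
  s_2^y(u,v)=m(u,y)+\beta(y,v)-\delta_2(u,v).
\]
These sum to $s$, and each has the form of a slack matrix once its superscript is fixed.
The first is nonnegative by the choice of $m$. The second equals
$\min_xs((x,u),(y,v))\ge0$. For a proper hub use instead $s_{(z_1,z_2)}=s_{z_1}+s_{z_2}$.
\end{proof}

\begin{theorem}\label{thm:mult}
$\Lambda_{\lambda,\theta}(X_1\oplus X_2)=\Lambda_{\lambda,\theta}(X_1)\,
\Lambda_{\lambda,\theta}(X_2)$, and likewise for $\Pi_{\lambda,\theta}$.
\end{theorem}

\begin{proof}
We tensor kernels for one inequality and covers for the other.

Let $K_1$ and $K_2$ be optimal kernels, and split $s$ by Lemma~\ref{lem:split}. Define
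\[
  M_{(x,u),(y,u')}=\mathbf 1\{u=u'\}\,(K_1\circ F_{s_1^u})_{xy},\qquad
  M'_{(y',u),(y,v)}=\mathbf 1\{y=y'\}\,(K_2\circ F_{s_2^y})_{uv}.
\]
Distances and slacks add, so $(K_1\otimes K_2)\circ F_s=MM'$. Both $M$ and $M'$ are
block-diagonal with blocks of norm at most $1$. Hence $K_1\otimes K_2$ is feasible, and its
value is the product.

Now take optimal covers of $X_1$ and $X_2$ from Lemma~\ref{lem:duality}. The slack matrices
$s+s'$, with vectors $a_s\otimes a_{s'}$ and $b_s\otimes b_{s'}$, form a cover of the
product, which is proper if both covers are. Since $|a_s|=|b_s|$ and $|a_{s'}|=|b_{s'}|$,
its cost is the product of the two costs.
\end{proof}

\subsection{The Matching Labeling}

\begin{theorem}\label{thm:rate}
For every finite list of metric spaces there is a constant $C$ with the following property.
If $t\ge1$ and $D=X_1\oplus\cdots\oplus X_d$ has all its factors in the list, then
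\[
  R\ \le\ \hlst_t(D)\ \le\ (d+1)^CR,\qquad
  R=\sup_{\lambda,\theta}\ \prod_{i=1}^d\Lambda_{\lambda,\theta}(X_i).
\]
The same holds for $\hl_t$ with $\Pi_{\lambda,\theta}$ in place of
$\Lambda_{\lambda,\theta}$. For $t=1$ no list is needed: $C$ depends only on the largest
number of points in a factor.
\end{theorem}

\begin{proof}
The lower bounds follow from Lemma~\ref{lem:packing} and Theorem~\ref{thm:mult}. For the
upper bounds we fix a type of pairs, use the minimax theorem to choose a distribution of
hub letters for it, round that distribution, and sample hubs.

Let the distinct factors be $Y_j=(V_j,\delta_j)$, occurring $d_j\ge1$ times. Put
$\cD_j=\cE(Y_j)$, or $\cD_j=\cP(Y_j)$ in the proper case. Implied constants depend only on
the list. Let $\Gamma$ be the group of coordinate permutations that preserve the factors. An
orbit $\mathcal T$ of $\Gamma$ on ordered pairs of points is determined by the empirical
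distributions $\pi_j$ of the letter pairs in the copies of $Y_j$. There are $(d+1)^{O(1)}$
orbits, so it suffices to serve one orbit with $(d+1)^{O(1)}R$ entries.

\emph{Choosing a distribution.}
A \emph{plan} $\nu$ specifies, for each $j$, the law of a random triple $(\rx,\ry,\rs)$ in
$V_j\times V_j\times\cD_j$ with $(\rx,\ry)\sim\pi_j$. Write $H_j$ and $\E_j$ for entropy, in
nats, and expectation under this law. Put $g=(t-1)\delta_j(\rx,\ry)-\rs(\rx,\ry)$ and
\[
  U=\sum_jd_j\bigl[H_j(\rx\ry)-H_j(\ry\mid\rx\rs)\bigr],\quad
  U'=\sum_jd_j\bigl[H_j(\rx\ry)-H_j(\rx\mid\ry\rs)\bigr],\quad
  G=\sum_jd_j\,\E_jg .
\]
The plans form a compact convex set. On it $G$ is linear, while $U$ and $U'$ are continuous
and convex, because conditional entropy is concave in the joint law.

We claim that for every $\lambda$ and every finite $\theta$ some plan satisfies
\begin{equation}\label{eq:lagrange}
  \lambda U+\lb U'-\theta G\ \le\ \ln R .
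\end{equation}
Take an optimal cover of $Y_j$ from Lemma~\ref{lem:duality}, of cost $v_j$, so that
$\sum_s|a_s|=\sum_s|b_s|=v_j$. Given $(x,y)$, choose $s$ with probability proportional to
$F_s(x,y)a_s(x)^\lambda b_s(y)^{\lb}$. By \eqref{eq:cover}, the probability is at most this
expression. Taking logarithms and using Gibbs' inequality,
\[
  H_j(\rs\mid\rx\ry)+\theta\,\E_jg\ \ge\
  -\lambda\,\E_j\ln a_\rs(\rx)-\lb\,\E_j\ln b_\rs(\ry)\ \ge\
  \lambda H_j(\rx\rs)+\lb H_j(\ry\rs)-\ln v_j .
\]
We have $H_j(\rx\ry)-H_j(\ry\mid\rx\rs)=H_j(\rx\rs)-H_j(\rs\mid\rx\ry)$, and symmetrically
with $\rx$ and $\ry$ exchanged. Summing over $j$ with weights $d_j$ bounds the left side of
\eqref{eq:lagrange} by $\sum_jd_j\ln v_j\le\ln R$, as claimed.

The left side of \eqref{eq:lagrange} is convex and continuous in $\nu$, which ranges over a
compact convex set, and affine in $(\lambda,\theta)\in(0,1)\times[0,\infty)$. By Sion's
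minimax theorem~\cite{Sio58}, a single plan satisfies \eqref{eq:lagrange} for all
parameters. For this plan,
\[
  G\ge0\qquad\text{and}\qquad\max\{U,U'\}\le\ln R .
\]

\emph{Rounding.}
Round each count $d_j\Pr_j(x,y,s)$ down to an integer. For each $(x,y)$, assign what remains
of the integer $d_j\pi_j(x,y)$ to the proper letter $s_x$. The result is a plan with integer
counts. Since $s_x(x,y)=0$, the value of $G$ does not decrease. Each of $U$ and $U'$ is a
signed sum of $O(1)$ terms $k\ln k$, where each $k\in[0,d]$ has changed by $O(1)$. So they
change by $O(\ln(d+1))$.

\emph{Sampling.}
The integer counts define one $\Gamma$-orbit $\mathcal O$ of triples $(x,y,\sigma)$, where
$(x,y)\in\mathcal T$ and $\sigma$ assigns a slack matrix to each coordinate. For each
$\sigma$ that occurs, let $E_\sigma=\{(x,y):(x,y,\sigma)\in\mathcal O\}$, with projections
$A_\sigma$ and $B_\sigma$. Adding the potentials of the $\sigma_i$ gives a hub with supports
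$A_\sigma$ and $B_\sigma$, which is proper in the proper case. On every pair of $E_\sigma$,
the quantity $(t-1)\delta-\text{slack}$ equals $G\ge0$. So this hub serves $E_\sigma$.

By symmetry the sizes $|E|,|A|,|B|$ do not depend on $\sigma$, and a uniformly random
$\sigma$ has any given pair of $\mathcal T$ in $E_\sigma$ with probability
$|E|/|\mathcal T|$. By a union bound, some
$\lceil(1+\ln|\mathcal T|)\,|\mathcal T|/|E|\rceil$ of these hubs serve all of $\mathcal T$.
Each of $|\mathcal T|,|E|,|A|,|B|$ is a product of multinomial coefficients. By Stirling's
formula their logarithms are, up to $O(\ln(d+1))$,
\[
  \sum_jd_jH_j(\rx\ry),\qquad\sum_jd_jH_j(\rx\ry\mid\rs),\qquad
  \sum_jd_jH_j(\rx\mid\rs),\qquad\sum_jd_jH_j(\ry\mid\rs).
\]
The total size is therefore at most $(d+1)^{O(1)}(e^U+e^{U'})\le(d+1)^{O(1)}R$.

\emph{Stretch one.}
Here $R=\sup_\lambda\prod_i\Lambda_\lambda(X_i)$ depends only on the families of masks of
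the factors. On at most $q$ points there are finitely many such families. Choose one
representative metric for each family, and build the labeling above for the product of the
representatives. A product hub is exact precisely on the product of the masks of its
letters. So we may replace each letter by a slack matrix of the true factor with the same
mask, and we obtain a labeling of $D$ of the same size. For $\hl$, argue in the same way
with the proper masks.
\end{proof}

\subsection{The Spectral Norm Is Not Enough}

A metric is symmetric, so one might expect $\lambda=\frac12$ to be optimal. This fails when
the difficult pairs run between two sets of very different sizes.

\begin{proposition}\label{prop:gap}
For every $m\ge2$ there is a betweenness-free metric $X$ on $q=m+m^2$ points with
$\Lambda_{1/2}(X)\le4q$ and $\Lambda_{1/3}(X)\ge m^{7/3}/2\ge q^{7/6}/5$.
\end{proposition}

\begin{proof}
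Let $V=A\sqcup B$ with $|A|=m$ and $|B|=m^2$. Distances inside $A$ and inside $B$ are $2$,
and $\delta(a,b)=2+\varepsilon_{ab}$, where the $\varepsilon_{ab}\in(0,1)$ are linearly
independent over $\mathbb Q$. All distances lie in $[2,3)$, so this is a betweenness-free
metric.

Let $K$ be feasible at $\lambda=\frac12$. Its diagonal has weight at most $q$. The
off-diagonal pairs of $A$ lie in one mask, given by $\alpha=\beta=1$ on $A$, and so do those
of $B$. By \eqref{eq:box}, the two sets together have weight at most $m+m^2=q$. Each of
$\{a\}\times B$ and $B\times\{a\}$ lies in the cross at $a$ and has weight at most
$\sqrt{|B|}=m$. The total is at most $2q+2m^2\le4q$.

Every mask meets $A\times B$ in a forest, because a cycle would give an integer relation
among the $\varepsilon_{ab}$. Root the forest and split its edges according to whether the
child lies in $B$ or in $A$. The first part has row sums at most $m^2$ and column sums at
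most $1$. The second has row sums at most $1$ and column sums at most $m$. At
$\lambda=\frac13$ each part has norm at most $m^{2/3}$. So the kernel equal to
$1/(2m^{2/3})$ on $A\times B$ and zero elsewhere is feasible, and its value is $m^{7/3}/2$.
\end{proof}

\section{The Dichotomy on All Metrics}\label{sec:dichotomy}

In this section $t=1$, $X$ has $q$ points, and $N=q-1$. We prove the following comparison
and then deduce the dichotomy from it.

\begin{theorem}\label{thm:compare}
Every metric $X$ on $q\ge2$ points satisfies
\[
  \sup_\lambda\Pi_\lambda(X)\ \le\ \frac{\mu_q}{L_q}\,\Lambda_{1/2}(X).
\]
The inequality is strict if $q\ge4$ and $X$ is not betweenness-free.
\end{theorem}

\subsection{One Kernel and One Cover}

For $x\ne y$ let $I(x,y)$ be the set of $z\notin\{x,y\}$ with
$\delta(x,z)+\delta(z,y)=\delta(x,y)$, and put $b_{xy}=|I(x,y)|$. If $z\in I(x,y)$, the
triangle inequality shows that $I(x,z)$ and $I(z,y)$ are contained in $I(x,y)$. Let $G_z$ be
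the graph on $V\setminus\{z\}$ that joins $x$ to $y$ when $z\in I(x,y)$. Then $P_z$ consists
of the cross at $z$ and the edges of $G_z$ in both orientations. Put
\[
  c_{zx}=N-\deg_{G_z}(x)\ \ge\ 1,\qquad
  \Delta=\sum_{z\ne x}\Bigl(\frac1{c_{zx}}-\frac1N\Bigr).
\]
Sums written with $\ne$ run over ordered pairs. In this section $H_b=\sum_{j\le b}1/j$ is
the harmonic number, with $H_0=0$.

\begin{lemma}\label{lem:kernel}
For $q\ge3$, we have $\Lambda_{1/2}(X)\ge L_q-\Delta/N$ and
$\Delta\le\frac1N\sum_{x\ne y}H_{b_{xy}}$.
\end{lemma}

\begin{proof}
Let $K$ have off-diagonal entries $1/N$ and diagonal entries
$K_{zz}=1-\frac1N\sum_{x\ne z}1/c_{zx}\ge0$. A mask that avoids the diagonal gives norm at
most $1$. By \eqref{eq:collapse} it remains to test $P_z$. The masked matrix is symmetric
and nonnegative. Using $2v_zv_x\le v_z^2/c_{zx}+c_{zx}v_x^2$ on the cross and
$2v_xv_y\le v_x^2+v_y^2$ on the edges of $G_z$, its quadratic form at $v$ is at most
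\[
  K_{zz}v_z^2+\frac1N\sum_{x\ne z}\Bigl(\frac{v_z^2}{c_{zx}}+c_{zx}v_x^2
  +\deg_{G_z}(x)\,v_x^2\Bigr)=\sum_xv_x^2 .
\]
So $K$ is feasible. Its value is $2q-\frac1N\sum_{z\ne x}1/c_{zx}=2q-q/N-\Delta/N=L_q-\Delta/N$.

For the second claim, $1/c_{zx}-1/N=\deg_{G_z}(x)/(Nc_{zx})$, and hence
\[
  \Delta=\frac1N\sum_{x\ne y}\ \sum_{z\in I(x,y)}\frac1{c_{zx}} .
\]
List $I(x,y)$ as $z_1,z_2,\dots$ in order of nondecreasing distance from $x$. None of the
$j$ points $x,z_1,\dots,z_{j-1}$ is adjacent to $x$ in $G_{z_j}$, so $c_{z_jx}\ge j$. The
inner sum is therefore at most $H_{b_{xy}}$.
\end{proof}

Put $(W,\omega)=(1,\frac14)$ for $q\le5$, and $(W,\omega)=(\sqrt N/2,\,1/(2\sqrt N))$ for
$q\ge5$. In both cases $W\ge1$, $4W\omega=1$, and $qW+qN\omega=\mu_q$.

\begin{lemma}\label{lem:cover}
Let $r_{xy}=r_{yx}\in(0,1]$ satisfy, for all $x\ne y$,
\begin{equation}\label{eq:r}
  r_{xy}+\omega\sum_{z\in I(x,y)}r_{xz}^{2\lambda}\,r_{zy}^{2\lb}\ \ge\ 1 .
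\end{equation}
Then $\Pi_\lambda(X)\le\mu_q-\omega\sum_{x\ne y}(1-r_{xy}^2)$.
\end{lemma}

\begin{proof}
Give the hub at $z$ equal vectors $a$ and $b$, with value $W$ at $z$ and $\omega r_{xz}^2$
at $x\ne z$. Each diagonal cell receives $W\ge1$ in \eqref{eq:cover}. A pair $x\ne y$
receives
\[
  W^\lambda(\omega r_{xy}^2)^{\lb}+(\omega r_{xy}^2)^\lambda W^{\lb}
  \ \ge\ 2\sqrt{W\omega}\;r_{xy}=r_{xy}
\]
from the hubs at $x$ and $y$. It receives the rest of \eqref{eq:r} from the hubs in
$I(x,y)$. So this is a proper cover, and its cost is the stated bound.
\end{proof}

Taking $r\equiv1$ gives $\Pi_\lambda(X)\le\mu_q$. If $X$ is betweenness-free and $q\ge3$,
then $\Delta=0$ and $\Lambda_{1/2}(X)\ge L_q$. For $q=2$, the kernel with diagonal entries
$\frac34$ and off-diagonal entries $\frac12$ is feasible and has value $L_2$
\cite[\S3.4]{Wan26}. This proves Theorem~\ref{thm:compare} for betweenness-free metrics.
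From now on, some $I(x,y)$ is nonempty.

\subsection{Five or More Points}

Let $q\ge5$. We have $\mu_q/(L_qN^2)=2\omega/(2N-1)$, so Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:target}
  \frac{\mu_q}{L_q}\,\Lambda_{1/2}(X)\ \ge\
  \mu_q-\omega\sum_{x\ne y}\frac{2H_{b_{xy}}}{2N-1}.
\end{equation}
Define $r(b)$ by $1-r(b)^2=2H_b/(2N-1)$ for $0\le b\le N-1$, and put $r_{xy}=r(b_{xy})$.
With this choice the bound of Lemma~\ref{lem:cover} equals the right side of
\eqref{eq:target}. The function $r(b)$ decreases, so $r_{xz},r_{zy}\ge r_{xy}$ whenever
$z\in I(x,y)$. Hence \eqref{eq:r} holds for every $\lambda$ once we show that
$r+b\omega r^2>1$ for $r=r(b)$ and $b\ge1$.

Writing $1-r=(1-r^2)/(1+r)$, this inequality becomes
\[
  r^2(1+r)\ >\ \frac{4\sqrt N}{2N-1}\cdot\frac{H_b}{b}.
\]
The left side is at least $r^2(1+r^2)$, and $4\sqrt N/(2N-1)\le\frac87$ for $N\ge4$. Also
$2N-1\ge\max\{7,2b+1\}$, and both $H_b/(2b+1)$ and $H_b/b$ decrease for $b\ge1$. So three
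cases suffice.
\begin{center}
\begin{tabular}{@{}cccc@{}}
\toprule
$b$ & $r^2$ is at least & left side is at least & right side is at most\\
\midrule
$1$ & $5/7$ & $60/49$ & $56/49$\\
$2$ & $4/7$ & $44/49$ & $42/49$\\
$\ge3$ & $10/21$ & $310/441$ & $308/441$\\
\bottomrule
\end{tabular}
\end{center}
All three inequalities are strict. We may therefore multiply every $1-r(b)^2$ by
$1+\varepsilon$, for a small $\varepsilon>0$ independent of $\lambda$, and keep
\eqref{eq:r}. Since some $b_{xy}$ is positive, this proves the strict inequality in
Theorem~\ref{thm:compare}.

\subsection{Four Points}

Let $q=4$, so that $\mu_4/L_4=\frac{21}{20}$. The two lemmas now read
\[
  \tfrac{21}{20}\Lambda_{1/2}(X)\ge7-\tfrac7{20}\Delta,\qquad
  \Pi_\lambda(X)\le7-\Sigma,\qquad
  \Sigma=\tfrac12\sum_{\{x,y\}}(1-r_{xy}^2),
\]
where the last sum is over unordered pairs. A graph $G_z$ with $0$, $1$ or $2$ edges
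contributes $0$, $\frac13$ or $1$ to $\Delta$. We distinguish three cases.

\emph{The points are collinear.} Number them $1,2,3,4$ along the line. Then $G_2$ and $G_3$
have two edges each and $\Delta=2$. Take $r_{13}=r_{24}=\frac34$, $r_{14}=\frac58$, and
$r=1$ elsewhere. Condition \eqref{eq:r} is immediate except at $\{1,4\}$, where its left side
is $\frac58+\frac14\bigl((\frac34)^{2\lambda}+(\frac34)^{2\lb}\bigr)\ge\frac58+\frac38$. So
$\Sigma=\frac{95}{128}>\frac7{10}=\frac7{20}\Delta$.

In the other two cases $z\in I(x,y)$ forces $I(x,z)=I(z,y)=\varnothing$, since otherwise
the four points would be collinear. So $r_{xy}=1-b_{xy}/4$ satisfies \eqref{eq:r}. A pair
with $b_{xy}=1$ contributes $\frac7{32}$ to $\Sigma$, and a pair with $b_{xy}=2$ contributes
$\frac38$.

\emph{The points are not collinear and no $G_z$ is a triangle.} Let $e>0$ be the total
number of edges of the graphs $G_z$, which equals $\sum_{\{x,y\}}b_{xy}$. Then
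$\Sigma\ge\frac3{16}e$ and $\Delta\le\frac12e$. Since $\frac3{16}>\frac7{40}$, we get
$\Sigma>\frac7{20}\Delta$.

\emph{Some $G_z$ is a triangle.} Then $X$ consists of a center $z$ and three leaves, and no
leaf lies between two other points. Here $\Sigma=\frac{21}{32}$, and we use a better kernel.
Give it the entry $\frac13$ at $(z,z)$ and between $z$ and each leaf, $\frac14$ between
distinct leaves, and $\frac{55}{72}$ on the diagonal at each leaf. Masked by $P_z$, it fixes
the vector $(3,2,2,2)$, with $z$ listed first. The mask of a leaf is its cross, and the
masked kernel fixes the vector with entry $1$ at that leaf, $\frac13$ at $z$, and $\frac14$
at the other leaves. Masks that avoid the diagonal lie in $P_z$. So the kernel is feasible,
and its value is $\frac{49}8$. Finally,
$\frac{21}{20}\cdot\frac{49}8>6.43>7-\frac{21}{32}$.

In each case the cost of the cover is independent of $\lambda$, so the inequality in
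Theorem~\ref{thm:compare} is strict.

\subsection{Three Points}

The last case is a line $1,2,3$ with $2$ in the middle. Here $\mu_3=L_3$, so the estimate
must be exact, and we let the cover depend on $\lambda$. The value of $\Lambda_{1/2}$ was
found in \cite[Prop.~5.5]{Wan26}. What is new is that no other $\lambda$ gives more.

\begin{proposition}\label{prop:three}
Let $\zeta=0.59607\ldots$ be the real root of $\zeta^3+3\zeta-2$, and put
\[
  \xi=3+2\zeta^2+\tfrac12(1-\zeta^2)^2+2(1-\zeta)^2=4.2447\ldots .
\]
On three collinear points, $\Pi_\lambda\le\xi\le\Lambda_{1/2}$ for every $\lambda$.
\end{proposition}

\begin{proof}
Put $c=\zeta^2$, $u=1-\zeta$ and $w=(1-c)/2$. Give the hub at $2$ the vectors
$a=b=(c,1,c)$. Give the hub at $1$ the vectors
\[
  a=\bigl(1,\ (1-c^{\lb})^{1/\lambda},\ w^2\bigr),\qquad
  b=\bigl(1,\ (1-c^{\lambda})^{1/\lb},\ w^2\bigr),
\]
and give the hub at $3$ their mirror images. Diagonal cells and adjacent pairs receive
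exactly $1$ in \eqref{eq:cover}. The pairs $(1,3)$ and $(3,1)$ receive
$w^{2\lambda}+w^{2\lb}+c\ge2w+c=1$. The cost is
\[
  3+2c+2w^2+2\bigl(\phi(\lambda)+\phi(\lb)\bigr),\qquad
  \phi(\lambda)=\lb\,(1-c^\lambda)^{1/\lb}.
\]
It is at most $\xi$ provided that $\phi(\lambda)+\phi(\lb)\le u^2$, which we now prove.

Write $\phi(\lambda)=u^2\,\lb\,e^{f(\lambda)/\lb}$, where
$f(\lambda)=\ln(1-c^\lambda)-2\lb\ln u$. Then $f(\frac12)=0$ and $f'(\frac12)=-k$, with
\[
  k=-2\ln u+\frac{2\zeta\ln\zeta}{u}\in(0.28,\,0.3).
\]
The second derivative $f''(\lambda)=-c^\lambda(\ln c)^2/(1-c^\lambda)^2$ is negative and
increasing, and $f''(\frac12)<-3.6$. By symmetry let $\lambda=\frac12+\varepsilon$ with
$\varepsilon\ge0$. Then $f(\lambda)\le-k\varepsilon$ and
$f(\lb)\le v:=k\varepsilon-1.8\varepsilon^2$, so it suffices to show that
$\lb e^{-k\varepsilon/\lb}+\lambda e^{v/\lambda}\le1$. This is clear if $v\le0$. Otherwise
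$\varepsilon<\frac16$, so $\lb>\frac13$, and $0<v\le k\varepsilon$. Using $e^x\le1+x+x^2$ for
$|x|\le1$, the sum is at most
\[
  1-k\varepsilon+v+3k^2\varepsilon^2+2k^2\varepsilon^2
  =1-(1.8-5k^2)\varepsilon^2\le1 .
\]

For the lower bound, at $\lambda=\frac12$ the cover has $a=b$, cost $\xi$, and equality
throughout \eqref{eq:cover}. Consider the nonnegative matrix
\[
  K=\begin{pmatrix}1-u^2-w^2&u&w\\u&1-2\zeta u&u\\w&u&1-u^2-w^2\end{pmatrix}.
\]
Masked by $P_1$ it fixes $(1,u,w)$, and symmetrically for $P_3$. Masked by $P_2$ it fixes
$(\zeta,1,\zeta)$, because $u+w\zeta=\zeta$ is the equation defining $\zeta$. Masks that
avoid the diagonal lie in $P_2$. By \eqref{eq:collapse} and Remark~\ref{rem:tight}, $K$ is
feasible and has value $\xi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:compare}.

\subsection{The Dichotomy}

\begin{theorem}\label{thm:dichotomy}
Let $D=X_1\oplus\cdots\oplus X_d$, where $X_i$ is any metric on $q_i\le q$ points. Then
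\[
  \hl(D)\ \le\ (d+1)^{O_q(1)}\Bigl(\prod_{i=1}^d\frac{\mu_{q_i}}{L_{q_i}}\Bigr)\hlst(D).
\]
A metric $X$ on $q\ge4$ points has $\rho(X)/\rho^\ast(X)\le\mu_q/L_q$, with equality if and
only if it is a positively weighted star.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rate}, $\hl(D)\le(d+1)^{O_q(1)}\sup_\lambda\prod_i\Pi_\lambda(X_i)$ and
$\hlst(D)\ge\prod_i\Lambda_{1/2}(X_i)$. Theorem~\ref{thm:compare} compares the two products
factor by factor.

For a single base, $\rho(X)=\sup_\lambda\Pi_\lambda(X)$ and
$\rho^\ast(X)\ge\Lambda_{1/2}(X)$. If $X$ is not betweenness-free, the inequality is strict
by Theorem~\ref{thm:compare}. The remaining cases are due to Wang. For $q\ge4$, a
betweenness-free metric that is not a positively weighted star has $\Lambda(X)>L_q$
\cite[Thm.~4.3]{Wan26}, while $\rho(X)\le\mu_q$. A positively weighted star has
$\rho^\ast=L_q$ and $\rho=\mu_q$ \cite[Thm.~4.8]{Wan26}.
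\end{proof}

Since $\hlts\ge\hlst$, the same upper bound holds for the ratio $\hl/\hlts$ that appears in
\cite[Thm.~1.2]{Wan26}.

\section{Grids and the Cube}\label{sec:grids}

On products of lines the two families of programs coincide, so Steiner hubs do not change
the rate at any stretch. We prove this and then solve the programs on two points.

\subsection{Grids}

\begin{proposition}\label{prop:lines}
If $X$ is a finite subset of the real line, then $\cE(X)=\cP(X)$. Consequently
$\hl_t(X^{\oplus d})\le(d+1)^{C}\,\hlst_t(X^{\oplus d})$ for all $t$ and $d$, where $C$
depends only on $X$. Moreover,
\[
  \xi^d\le\hlst([3]^d)\le\hl([3]^d)\le(d+1)^{O(1)}\xi^d .
\]
\end{proposition}

\begin{proof}
On a line every mask lies in some $P_z$ \cite[Lem.~5.1]{Wan26}. A vertex $s$ of $\cS(X)$ is
the only element of $\cS(X)$ that vanishes on the mask of $s$, so $s=s_z$ for some $z$.
Hence $\Lambda_{\lambda,\theta}=\Pi_{\lambda,\theta}$ for all parameters, and
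Theorem~\ref{thm:rate} gives the second claim. The last claim follows from
Theorem~\ref{thm:rate} and Proposition~\ref{prop:three}.
\end{proof}

Thus the lower exponent $\log_3\xi=1.3159\ldots$ of \cite[Cor.~5.6]{Wan26} is the true one.

\subsection{The Cube at Every Stretch}

A \emph{Steiner two-hop $t$-spanner} is a weighted graph that contains the points of the
space among its vertices, does not shorten any distance between them, and joins every two
of them by a path of at most two edges and stretch at most $t$. An ordinary spanner has no
other vertices.

\begin{theorem}\label{thm:cube}
For all $t\ge1$ and $d\ge1$, with $c_t$ as in \eqref{eq:ct},
\[
  c_t^{\,d}\ \le\ \hlst_t(Q_d)\ \le\ \hl_t(Q_d)\ \le\ (d+1)^{O(1)}c_t^{\,d}.
\]
Every Steiner two-hop $t$-spanner of $Q_d$ has at least $c_t^{\,d}/8$ edges, and some
ordinary one has at most $(d+1)^{O(1)}c_t^{\,d}$ edges. With
$\gamma=\max_{0<r<1/2}r\log_2\frac1{4r(1-r)}=0.149\ldots$,
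\[
  1+\gamma/t\ \le\ \log_2c_t\ \le\ 1+\gamma/t+O(1/t^2).
\]
\end{theorem}

\begin{proof}
We exhibit a cover for every $\lambda$ and a kernel of the same value at $\lambda=\frac12$.

By Proposition~\ref{prop:lines}, only the two proper hubs of $Q_1$ matter. Let $\theta$ be
finite and put $\eta=e^{-\theta}$. The filter of the hub at $z$ equals $1$ at $(z,z)$,
$\eta^2$ at the other diagonal cell, and $\eta^{1-t}$ off the diagonal. Define
$r\in(0,\frac12]$ by $4r(1-r)=\eta^{2t}$. Give the hub at $z$ equal vectors $a$ and $b$, with
value $W=1-r$ at $z$ and $w=r\eta^{-2}$ at the other point. Each diagonal cell receives
$W+\eta^2w=1$. Each off-diagonal cell receives
\[
  \eta^{1-t}\bigl(W^\lambda w^{\lb}+w^\lambda W^{\lb}\bigr)\ \ge\ 2\eta^{1-t}\sqrt{Ww}=1,
\]
with equality at $\lambda=\frac12$. The cost is $2(W+w)$, which is the expression in
\eqref{eq:ct}.

Suppose $\eta<1$ and put $p=\sqrt{w/W}$. Then $p\le1$, because
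$\eta^2\ge4r(1-r)\ge r/(1-r)$. So $\tau=(1-p^2)/(1-\eta^2p^2)$ lies in $[0,1]$, and
$\kappa=(1-\tau)/p$ is nonnegative. Let $K$ have diagonal entries $\tau$ and off-diagonal
entries $\kappa\eta^{t-1}$. Each filtered kernel is
$\bigl(\begin{smallmatrix}\tau&\kappa\\\kappa&\tau\eta^2\end{smallmatrix}\bigr)$, with the
hub's own point listed first, and this matrix fixes $(1,p)$. By Remark~\ref{rem:tight}, $K$
is feasible at $\lambda=\frac12$ and has value $2(W+w)$.

As $\theta$ runs over $(0,\infty)$, $r$ runs over $(0,\frac12)$. At $\theta=0$ the cover
costs $2\le c_t$. So the supremum of both programs over finite $\theta$ is $c_t$. The upper
bound in Theorem~\ref{thm:rate} was proved using finite $\theta$ only, and the bounds on
labelings follow.

Now take a Steiner spanner with $m$ edges. Each vertex $v$ defines a hub. Its two supports
consist of the points of $Q_d$ adjacent or equal to $v$, and its potentials are the edge
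lengths, with $0$ at $v$ itself. These hubs form a labeling of size at most
$4m+2\cdot2^d\le8m$. Conversely, a proper labeling gives an ordinary spanner if we join each
hub to the points in its supports.

Finally, put $\ell=\ln\frac1{4r(1-r)}$. The bracket in \eqref{eq:ct} is $1-r+re^{\ell/t}$.
It is at least $e^{r\ell/t}$ by convexity. It is at most $1+r\ell/t+O(1/t^2)$ for $t\ge2$,
because $r\ell^2e^{\ell/2}$ is bounded on $(0,\frac12)$. Maximizing over $r$ gives the last
claim.
\end{proof}

The rates of $\hlst_t$ and $\hl_t$ are now known for every base and every stretch. We have
not determined the best power of $d$ in Theorem~\ref{thm:rate}, or the largest value of
$\rho_t/\rho_t^\ast$ on $q\ge3$ points when $t>1$. The rate of the tight-span size $\hlts$
also remains open for a general base, because the hubs produced by Lemma~\ref{lem:split}
need not lie in the tight span.

\end{document}
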